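# A short proof of the higher order Turán inequality for the partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jia and Wang proved that the partition function satisfies the higher order Turán inequality for all $n\ge 95$. We give a short proof that can be checked with a pocket calculator. The inequality follows from a comparison of the second and third differences of $\log p(n)$. For $n\ge112$, this comparison needs only the leading term of Rademacher's series and the trivial bound for the other terms. The remaining seventeen cases are settled by a table printed here in full.

## 1. Introduction

Let $p(n)$ be the number of partitions of $n$, and put
$$u_n=\frac{p(n-1)p(n+1)}{p(n)^2},\qquad F(u,v)=4(1-u)(1-v)-(1-uv)^2 .$$
We give a new proof of the following theorem, which was conjectured by Chen [3].

**Theorem** (Chen, Jia and Wang [4]). *For every $n\ge95$ we have $F(u_n,u_{n+1})>0$.*

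Multiplying by $p(n)^2p(n+1)^2$ turns this into the strict higher order Turán inequality
$$4\big(p(n)^2-p(n-1)p(n+1)\big)\big(p(n+1)^2-p(n)p(n+2)\big)-\big(p(n)p(n+1)-p(n-1)p(n+2)\big)^2>0 .$$
The discriminant of
$$p(n-1)+3p(n)X+3p(n+1)X^2+p(n+2)X^3$$
is $27$ times the left side. So the theorem also says that this cubic has three distinct real zeros for $n\ge95$. The inequality fails at $n=94$, as we shall also see.

### Previous proofs

We know of three proofs of the full theorem, and each relies on a computer.

- **Chen, Jia and Wang [4]** start from Rademacher's series and Lehmer's remainder bound. They also use the log-concavity of $p(n)$ [6, 12] and the eventual monotonicity of $u_n$ [5]. In its arXiv version, the proof estimates polynomials of degrees 121, 171 and 364, and checks an auxiliary inequality up to $n=35456$.
- **Larson and Wagner [10]** also use Lehmer's bound. They expand the ratios $p(n+j)/p(n)$ to ten terms, maximize tenth derivatives in Mathematica, and expand the discriminant with its error terms in Sage. About 250 cases remain to be checked. Their method also handles degrees four and five.
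- **Zheng [14]** treats all $k$-regular partition functions at once, which covers $p(n)$ on taking $k>n+2$. This saddle-point argument avoids Rademacher's series. It applies for $n\ge17000$, and uses programs to bound three integrals and to check the smaller $n$.

Griffin, Ono, Rolen and Zagier [7] proved the analogous statement in every degree for sufficiently large $n$, without an explicit threshold. General approaches to inequalities of this type are developed in [1, 2].

### What is new

The contribution is the proof. Beyond calculus and 21 values of $p(n)$, its only input is Rademacher's series. It does not use Lehmer's bound, earlier inequalities for $p(n)$, high-order expansions, or computer algebra. The finite check has seventeen cases.

The simplification comes from Lemma 1(b): it is enough that two consecutive second differences of $-\log p$ are at least $c>0$ and differ by less than $2c^{3/2}$. This criterion accounts for all the cancellation in $F$, so one-term estimates suffice afterwards. It is also two-sided, so no monotonicity of $u_n$ is needed.

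Several ingredients have precedents. Lemma 1(a) is a symmetric form of a reformulation due to Guo [8, Theorem 1.1]. A one-sided relative of Lemma 1(b), the condition $u<v<u+(1-u)^{3/2}$, is implicit in [4]. Lemma 1(b) can be viewed as an explicit cubic case of the asymptotic criterion in [7], and as a discrete form of the self-concordance inequality $|g'''|\le2(g'')^{3/2}$ of [11]. Splitting $\log p(n)$ into a smooth part and a small error, and comparing differences with derivatives, follows [5, 6]. We prove everything that we use from these sources.

## 2. The criterion

**Lemma 1.** *Let $0<u,v<1$.*

*(a) Put $\sigma=(1-u)^{-1/2}$ and $\tau=(1-v)^{-1/2}$. Then $F(u,v)$ has the same sign as $1-|\sigma-\tau|$.*

*(b) Write $u=e^{-s}$ and $v=e^{-t}$. If $s,t\ge c>0$ and $|s-t|<2c^{3/2}$, then $F(u,v)>0$.*

*Proof.* (a) Since $1-uv=(\sigma^2+\tau^2-1)/(\sigma\tau)^2$, we have
$$(\sigma\tau)^4F(u,v)=4\sigma^2\tau^2-(\sigma^2+\tau^2-1)^2=\big((\sigma+\tau)^2-1\big)\big(1-(\sigma-\tau)^2\big).$$
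The first factor is positive because $\sigma,\tau>1$.

(b) Let $h(y)=(1-e^{-y})^{-1/2}$, so that $\sigma=h(s)$ and $\tau=h(t)$. For $y>0$,
$$|h'(y)|=\frac{e^{-y/4}}{2\,\big(2\sinh(y/2)\big)^{3/2}}<\frac1{2y^{3/2}} .$$
By the mean value theorem, $|\sigma-\tau|\le|s-t|/(2c^{3/2})<1$. Now apply (a). ∎

## 3. Two estimates

Put
$$\mu=\mu(x)=\frac\pi6\sqrt{24x-1}.$$
Since $\mu(111)^2=730.07\ldots$, we have $\mu>27$ for $x\ge111$. For $y>0$ let
$$G(y)=\Big(1-\frac1y\Big)e^{y}+\Big(1+\frac1y\Big)e^{-y}=\sum_{j\ge1}\frac{4j}{(2j+1)!}\,y^{2j}.$$
Rademacher's formula [13] states that for every integer $n\ge1$,
$$p(n)=\frac{\sqrt{12}}{24n-1}\sum_{k\ge1}\frac{A_k(n)}{\sqrt k}\,G\Big(\frac{\mu(n)}k\Big).\tag{1}$$
Here $A_1(n)=1$, and $A_k(n)$ is a sum of $\varphi(k)$ roots of unity, where $\varphi$ is Euler's function. In particular $|A_2(n)|=1$ and $|A_k(n)|\le k$.

Define the main term $M$, its logarithm $f$, and the error $r$ by
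$$M(x)=\frac{\sqrt{12}}{24x-1}\Big(1-\frac1\mu\Big)e^{\mu},\qquad f(x)=\log M(x),\qquad \log p(n)=f(n)+r(n).$$

**Lemma 2.** *For integers $n\ge111$ we have $|r(n)|<3.5\,\mu(n)^{-9/2}$.*

*Proof.* The power series shows that $G(y)/y^2$ is positive and increasing. The closed form gives $G(y)<e^y$, because $(1+y)e^{-y}<e^y$. Hence $G(\mu/k)<9k^{-2}e^{\mu/3}$ for $k\ge3$, and
$$\sum_{k\ge3}\frac{|A_k(n)|}{\sqrt k}\,G\Big(\frac\mu k\Big)<9e^{\mu/3}\int_2^\infty t^{-3/2}\,dt=9\sqrt2\,e^{\mu/3}<13e^{\mu/3}.$$
Write $p(n)=(1+\varepsilon)M(n)$. By (1) and $\mu>27$,
$$|\varepsilon|<\frac{2e^{-\mu}+2^{-1/2}e^{\mu/2}+13e^{\mu/3}}{(1-1/\mu)\,e^{\mu}}<\frac{27}{26}\Big(2e^{-81/2}+2^{-1/2}+13e^{-9/2}\Big)e^{-\mu/2}<0.89\,e^{-\mu/2}.$$
The function $\mu^{9/2}e^{-\mu/2}$ decreases for $\mu>9$, and its value at $27$ is $(3/e)^{27/2}<3.8$. Therefore $|\varepsilon|<3.4\,\mu^{-9/2}<0.01$, and
$$|r(n)|=|\log(1+\varepsilon)|\le\frac{|\varepsilon|}{1-|\varepsilon|}<3.5\,\mu^{-9/2}.\qquad∎$$

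**Lemma 3.** *For real $x\ge111$ we have $-f''(x)>9.2\,\mu^{-3}$ and $0<f'''(x)<21\,\mu^{-9/2}$.*

*Proof.* Put $\kappa=\pi^2/3$ and $w=1/\mu<1/27$. Then $\mu'=\kappa w$ and $w'=-\kappa w^3$. Up to an additive constant, $f=\mu+\log(\mu-1)-3\log\mu$. Differentiating gives
$$f'=\kappa\Big(\frac w{1-w}-3w^2\Big),$$
$$-f''=\kappa^2w^3\Big[\frac1{(1-w)^2}-6w\Big],\qquad f'''=\kappa^3w^5\Big[\frac{3-w}{(1-w)^3}-24w\Big].$$
Since $(1-w)^{-2}>1+2w$, the first square bracket exceeds $1-4w>23/27$. As $\kappa^2>10.8$, we get $-f''>9.2\,w^3$.

The second square bracket exceeds $3-25w>0$. Since $(1-w)^3>1-3w$, it is less than
$$\frac3{1-3w}-24w=3+\frac{9w}{1-3w}-24w<3 .$$
Finally $3\kappa^3w^{1/2}<108/\sqrt{27}<21$, so $0<f'''<21\,w^{9/2}$. ∎

## 4. Proof of the theorem

### The range $n\ge112$

Put $\delta=\mu(n-1)^{-3/2}$, so that $\delta<27^{-3/2}<1/140$. For $x\in[n-1,n+2]$ we have $0\le\mu(x)^2-\mu(n-1)^2\le2\pi^2<20$. Hence
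$$1\le\frac{\mu(x)^3}{\mu(n-1)^3}<\Big(1+\frac{20}{729}\Big)^{3/2}<1.045 .$$
Since $9.2/1.045>8.8$, Lemmas 2 and 3 give
$$-f''>8.8\,\delta^2,\qquad |f'''|<21\,\delta^3,\qquad |r|<3.5\,\delta^3\tag{2}$$
on this interval, the last bound at its four integer points.

Let $\Delta$ be the forward difference operator, and put
$$s=-\log u_n=-\Delta^2\log p(n-1),\qquad t=-\log u_{n+1}=-\Delta^2\log p(n).$$
Then $s-t=\Delta^3\log p(n-1)$.

By the mean value theorem for finite differences, $\Delta^jf(a)=f^{(j)}(\xi)$ for some $\xi\in[a,a+j]$. Also $|\Delta^jr(a)|\le2^j\max_{0\le i\le j}|r(a+i)|$. Since $\log p=f+r$, the bounds (2) yield
$$s,\,t>8.8\,\delta^2-14\,\delta^3>8.7\,\delta^2,\qquad |s-t|<21\,\delta^3+28\,\delta^3=49\,\delta^3 .$$
Take $c=8.7\,\delta^2$. As $8.7^3>625$, we have $2c^{3/2}>50\,\delta^3>|s-t|$. Lemma 1(b) now gives $F(u_n,u_{n+1})>0$.

### The range $95\le n\le111$

Put
$$D_n=p(n)^2-p(n-1)p(n+1),\qquad \sigma_n=(1-u_n)^{-1/2}=\frac{p(n)}{\sqrt{D_n}} .$$
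The values of $p(n)$ below are classical; see MacMahon's table in [9]. The values of $D_n$ are exact, and $\sigma_n$ is rounded to the nearest hundredth.

| $n$ | $p(n)$ | $D_n$ | $\sigma_n$ |
|---:|---:|---:|---:|
| 93 | 82 010 177 | | |
| 94 | 92 669 720 | 5 195 609 387 237 | 40.66 |
| 95 | 104 651 419 | 6 300 019 038 681 | 41.69 |
| 96 | 118 114 304 | 8 182 930 214 746 | 41.29 |
| 97 | 133 230 930 | 9 932 412 927 556 | 42.27 |
| 98 | 150 198 136 | 12 826 427 840 746 | 41.94 |
| 99 | 169 229 875 | 15 598 155 275 913 | 42.85 |
| 100 | 190 569 292 | 20 040 910 542 014 | 42.57 |
| 101 | 214 481 126 | 24 380 950 086 208 | 43.44 |
| 102 | 241 265 379 | 31 202 881 695 941 | 43.19 |
| 103 | 271 248 950 | 37 976 029 660 165 | 44.02 |
| 104 | 304 801 365 | 48 382 981 607 675 | 43.82 |
| 105 | 342 325 709 | 58 939 292 354 041 | 44.59 |
| 106 | 384 276 336 | 74 782 135 243 095 | 44.44 |
| 107 | 431 149 389 | 91 094 297 173 737 | 45.17 |
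| 108 | 483 502 844 | 115 209 909 240 976 | 45.05 |
| 109 | 541 946 240 | 140 329 085 443 976 | 45.75 |
| 110 | 607 163 746 | 176 830 026 945 796 | 45.66 |
| 111 | 679 903 203 | 215 445 698 622 833 | 46.32 |
| 112 | 761 002 156 | 270 585 100 108 852 | 46.26 |
| 113 | 851 376 628 | | |

Each $D_n$ is positive, so $0<u_n<1$ for $94\le n\le112$. From row 95 on, consecutive entries in the last column differ by at most $0.98$. Allowing for rounding, $|\sigma_{n+1}-\sigma_n|\le0.99$ for $95\le n\le111$. Lemma 1(a) gives $F(u_n,u_{n+1})>0$ for these $n$, and the theorem is proved. ∎

The table also shows that $\sigma_{95}-\sigma_{94}\ge1.02$. By Lemma 1(a), $F(u_{94},u_{95})<0$, so the threshold 95 is sharp.
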